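# Parallel chip-firing: the middle stair on infinite graphs, and every stair on finite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Lannan proved that a parallel chip-firing game on a finite graph has eventual period 2 if its number of chips lies strictly between $2|E|-|V|$ and $2|E|$. We strengthen this theorem in three ways. First, we extend it to all ergodic unimodular random networks of finite mean degree. In particular, for every stationary ergodic configuration on $\mathbb Z^k$ with density in $(2k-1,2k)$, almost surely every site eventually has period exactly 2. Second, we show that on finite graphs period 2 is reached in polynomially many rounds. Third, for every finite graph we determine exactly which pairs (number of chips, activity) occur.

## 1. Introduction

All graphs are simple, connected and locally finite, and have at least one edge. Write $d_v$ for the degree of $v$ and $Lf(v)=\sum_{w\sim v}(f(v)-f(w))$. The *parallel chip-firing game* started from $\sigma_0=\sigma:V\to\mathbb N_0$ is defined by
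$$F_t(v)=\mathbf 1[\sigma_t(v)\ge d_v],\qquad \sigma_{t+1}=\sigma_t-LF_t .$$
Vertex $v$ *fires* in round $t$ if $F_t(v)=1$, and *waits* otherwise.

On a finite graph put $n=|V|$, $m=|E|$ and $N=\sum_v\sigma(v)$. The game is eventually periodic, with least period $T$. Since $\ker L$ consists of the constants, all vertices fire equally often in a period. Their common firing frequency is the *activity* $a(\sigma)$.

### Previous results

- Wang and Lannan [15] proved that $2m-n<N<2m$ implies $T=2$. This was conjectured by Ji, Li and Wang [8]. It is the general form of the middle stair of Levine's devil's staircase for complete graphs [12]. The proof concerns only the periodic part of a finite game and does not bound the time needed to reach it.
- Their proof uses a theorem of Jiang, Scully and Zhang [10]: in a periodic game on a finite graph, no firing sequence contains both $00$ and $11$. The proof in [10] relies on a computer check.
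- Bu, Choi and Xu [4] proved that a game with $N$ chips and $T>1$ exists if and only if $m\le N\le 3m-n$.
- In infinite volume, the best result I know is due to Fey and Meester [6]. On $\mathbb Z$, with independent Poisson($\rho$) chips and $1<\rho<2$, they showed that the Cesàro mean of the density of firing sites tends to $1/2$.
- The possible periods are known for special families, including cycles [5], complete graphs [12] and complete bipartite graphs [9]. In general $T$ is not polynomially bounded in $n$ [11].

### New results

A random rooted graph with a configuration, $(G,o,\sigma)$, is *unimodular* [1] if it satisfies the mass transport principle
$$\mathbb E\sum_{v} g(G,\sigma,o,v)=\mathbb E\sum_v g(G,\sigma,v,o) \tag{MTP}$$
for every nonnegative, measurable, isomorphism-invariant $g$. It is *ergodic* if every event that does not depend on the root has probability 0 or 1. There are two basic examples:

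- a fixed finite graph and configuration, with a uniformly random root;
- a stationary ergodic configuration on a Cayley graph, such as $\mathbb Z^k$ or a regular tree.

Put $\bar d=\mathbb E\,d_o$ and $\rho=\mathbb E\,\sigma(o)$.

**Theorem 1.** *Let $(G,o,\sigma)$ be unimodular and ergodic, with $\bar d<\infty$ and*
$$\bar d-1<\rho<\bar d .$$
*Then almost surely, for every vertex $v$ and all sufficiently large $t$ (depending on $v$),*
$$F_{t+1}(v)=1-F_t(v)\qquad\text{and}\qquad \sigma_{t+2}(v)=\sigma_t(v).$$

On a finite graph $\bar d=2m/n$ and $\rho=N/n$, so the finite case is exactly the theorem of [15]. Theorem 1 assumes no independence, amenability, degree bound or higher moment. It also strengthens the result of [6] on $\mathbb Z$.

**Theorem 2.** *Let $G$ be finite, and let $R\le\operatorname{diam}G$ be the largest effective resistance between two vertices. If $2m-n<N<2m$, then $\sigma_{t+2}=\sigma_t$ for all $t\ge 88m^2R+1$.*

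For the other stairs, let $0<p/q<1$ be in lowest terms. A *$(p,q)$-labelling* is a map $\phi:V\to\mathbb Z/q\mathbb Z$ such that every $v$ has a neighbour $w$ with $\phi(w)=\phi(v)+p$. The *length* of an edge is the cyclic distance between its two labels. Let $m_j(\phi)$ be the number of edges of length at least $j$, and let $\operatorname{mc}(G)$ be the size of a maximum cut. Say that $(N,a)$ *occurs* if some game on $G$ has $N$ chips and activity $a$.

**Theorem 3.** *Let $G$ be finite and let $N\ge0$ be an integer.*

1. *For $0<p/q<1/2$, the pair $(N,p/q)$ occurs if and only if some $(p,q)$-labelling $\phi$ satisfies*
$$2m-m_p(\phi)\le N\le 2m-n-m_{p+1}(\phi).$$
2. *The pair $(N,1/2)$ occurs if and only if $2m-\operatorname{mc}(G)\le N\le 2m-n+\operatorname{mc}(G)$.*
3. *For $1/2<a<1$, the pair $(N,a)$ occurs if and only if $(4m-n-N,\,1-a)$ does.*

*Every pair $(N,p/q)$ that occurs is realised by a game of period exactly $q$.*

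The remaining cases are immediate: $(N,0)$ occurs if and only if $N\le 2m-n$, and $(N,1)$ occurs if and only if $N\ge 2m$. The key estimate of [15], that activity below $1/2$ forces $N\le 2m-n$, follows by discarding the term $m_{p+1}(\phi)$.

Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. For real $0<a\le1/2$, let $c_a(G)$ be the maximum, over $f:V\to\mathbb R$, of the number of edges $vw$ with $\|f(v)-f(w)\|\ge a$. Equivalently, it is the largest number of edges in a subgraph with circular chromatic number at most $1/a$.

**Corollary 4.** *Let $G$ be finite.*

*(a) A reduced fraction $p/q\in(0,1)$ with $q\ge3$ is the activity of a game on $G$ if and only if $G$ has a cycle of length divisible by $q$. In particular, every activity has denominator at most $n$.*

*(b) For $0<a\le 1/2$, a game with $N$ chips and activity at least $a$ exists if and only if $N\ge 2m-c_a(G)$.*

*(c) A game with $N$ chips and $T=2$ exists if and only if $2m-\operatorname{mc}(G)\le N\le 2m-n+\operatorname{mc}(G)$. One with $T\ge3$ exists if and only if $m\le N\le 2m-n$ or $2m\le N\le 3m-n$.*

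Part (c) refines both [15] and [4]. The case $N=m$ of (b) corresponds to the known relation between scheduling by edge reversal and circular colouring [2, 16].

**Sources of ideas.** Examining each vertex at the time when it lags most is the idea of [15]. Section 3 turns it into a maximal inequality for a slowed game. Section 4 is modelled on the sector argument of [10]; treating even and odd times separately replaces the computer check by an explicit telescoping inequality. Benjamini et al. [3] combined a Lyapunov function with mass transport for majority dynamics. Section 6 uses sub- and supersolutions, as is usual for monotone homogeneous maps [7], and balanced periodic schedules, which are familiar for marked graphs [13]. The proofs below do not depend on these results.

## 2. Preliminaries

In the proofs we allow *signed* configurations $\sigma:V\to\mathbb Z$, with the same firing rule.

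A vertex that fires does not gain chips and ends with at least $0$. A vertex that waits does not lose chips and ends with at most $2d_v-1$. Hence
$$\min(\sigma(v),0)\le\sigma_t(v)\le\max(\sigma(v),2d_v-1). \tag{1}$$
In particular, signed games on finite graphs are eventually periodic and have an activity.

Let $u_t=\sum_{s<t}F_s$, so that $\sigma_t=\sigma-Lu_t$. Then $u_0=0$ and $u_{t+1}=\Phi(u_t)$, where for $y\in\mathbb Z^V$
$$\Phi(y)(v)=y(v)+\mathbf 1[\sigma(v)-Ly(v)\ge d_v].$$

The map $\Phi$ commutes with adding integer constants. It is also **monotone**. Indeed, let $y\le y'$. If $y(v)<y'(v)$, then $\Phi(y)(v)\le y'(v)\le\Phi(y')(v)$. If $y(v)=y'(v)$, then $Ly(v)\ge Ly'(v)$, so again $\Phi(y)(v)\le\Phi(y')(v)$. Since $\Phi$ is also nondecreasing in $\sigma$, so is the activity.

The *complement* [9] of $\sigma$ is $\sigma^c(v)=2d_v-1-\sigma(v)$. A vertex fires in $\sigma^c$ exactly when it waits in $\sigma$. As $L\mathbf 1=0$, complementation commutes with the dynamics. Thus the firing counts of the complement are $t-u_t$.

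We use two standard consequences of (MTP).

- It holds for bounded signed $g$ supported on adjacent pairs, provided $\bar d<\infty$.
- A property that holds almost surely at the root holds almost surely at every vertex. To see this, let each vertex where it fails send mass 1 to every vertex.

Finally, put
$$x_t(v)=u_t(v)-t/2,\qquad \Delta_t=x_{t+1}-x_{t-1}=F_{t-1}+F_t-\mathbf 1\quad(t\ge1).$$
Thus $\Delta_t(v)$ is $+1$ for the pattern $11$, is $-1$ for $00$, and is $0$ otherwise. Also
$$\sigma_{t+1}-\sigma_{t-1}=-L\Delta_t. \tag{2}$$

To prove Theorem 1 we show that $x_t(v)$ is bounded in $t$, and that it is eventually monotone along each parity class of times.

## 3. Firing counts stay close to $t/2$

**Proposition 5.** *Let $(G,o,\sigma)$ be unimodular and ergodic, with $\sigma$ signed, $\bar d<\infty$ and $\mathbb E|\sigma(o)|<\infty$.*

*(i) If $\rho>\bar d-1$, then almost surely $\inf_t x_t(v)>-\infty$ for all $v$.*

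*(ii) If $\rho<\bar d$, then almost surely $\sup_t x_t(v)<\infty$ for all $v$.*

*Proof.* Complementation replaces $x_t$ by $-x_t$ and $\rho$ by $2\bar d-1-\rho$. So it suffices to prove (i).

**Step 1: a slowed game.** Define
$$y_0=0,\qquad y_{t+1}(v)=\min\{\Phi(y_t)(v),\ \lceil (t+1)/2\rceil\}.$$
By induction and monotonicity, $y_t\le u_t$ and $y_{t+1}(v)-y_t(v)\in\{0,1\}$. The increment is 1 only if $\sigma(v)-Ly_t(v)\ge d_v$. As in (1), this gives $\sigma(v)-Ly_t(v)\ge\min(\sigma(v),0)$. Hence
$$Ly_t(v)\le|\sigma(v)|. \tag{3}$$

**Step 2: a maximal inequality.** Fix $0<a<1/2$ and an integer $K\ge1$. Put
$$b(v)=\min_{0\le t\le K}\bigl(y_t(v)-at\bigr)\in[-K,0],\qquad J(v)=\sum_{w\sim v}\lfloor b(v)-b(w)+a\rfloor .$$
For real $z$, the integer $\lfloor a+z\rfloor+\lfloor a-z\rfloor$ is at most $2a<1$, so it is at most $0$. By (MTP), $\mathbb E J(o)\le0$.

If $b(v)=0$, every term of $J(v)$ is nonnegative, so $J(v)\ge0$.

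If $b(v)<0$, the minimum is attained at some time $t+1\ge1$. Minimality gives $y_{t+1}(v)-y_t(v)\le a$, so $y_{t+1}(v)=y_t(v)$. Moreover $y_{t+1}(v)<a(t+1)<\lceil(t+1)/2\rceil$, so $\Phi(y_t)(v)=y_{t+1}(v)=y_t(v)$. This means that
$$\sigma(v)-d_v+1\le Ly_t(v)=\sum_{w\sim v}\bigl(y_{t+1}(v)-y_t(w)\bigr).$$
Each summand is an integer that is at most $b(v)-b(w)+a$. So the right side is at most $J(v)$.

The two cases give $(\sigma(o)-d_o+1)\mathbf 1[b(o)<0]\le J(o)$. Taking expectations,
$$\mathbb E\bigl[(\sigma(o)-d_o+1)\,\mathbf 1[b(o)=0]\bigr]\ \ge\ \rho-\bar d+1>0 .$$
As $K\uparrow\infty$ and $a\uparrow 1/2$, the events $\{b(o)=0\}$ decrease to $\{y_t(o)\ge t/2\text{ for all }t\}$. By dominated convergence, this event has positive probability. By ergodicity, almost surely some vertex $v_0$ has $y_t(v_0)\ge t/2$ for all $t$.

**Step 3: propagation.** Let $g_t=\lceil t/2\rceil-y_t$, which is nonnegative. By (3),
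$$\sum_{w\sim v}g_t(w)\le d_v\,g_t(v)+|\sigma(v)|.$$
So if $g_t(v)$ is bounded in $t$, the same holds at every neighbour of $v$. It is bounded at $v_0$, hence at every vertex. Since $x_t\ge y_t-t/2\ge -g_t$, statement (i) follows. ∎

## 4. Each vertex reverses direction finitely often

Call $t\ge2$ a *reversal at $v$* if $\Delta_t(v)\ne0$ and the first nonzero term of $\Delta_{t+2}(v),\Delta_{t+4}(v),\dots$ exists and equals $-\Delta_t(v)$. The next bound holds at every finite density.

**Proposition 6.** *Let $(G,o,\sigma)$ be unimodular, with $\bar d<\infty$ and $\mathbb E|\sigma(o)|<\infty$. The expected number of reversals at $o$ is at most $5\bar d+4\,\mathbb E|\sigma(o)|$.*

*Proof.* Let $s_t(v)\in\{\pm1\}$ be the first nonzero term of $\Delta_t(v),\Delta_{t+2}(v),\dots$, or $+1$ if there is none. Put $\chi_t(v)=\mathbf 1[s_t(v)\ne s_{t+2}(v)]$. Every reversal has $\chi_t(v)=1$. From the definition,
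$$s_t(v)\Delta_t(v)=|\Delta_t(v)|,\qquad\text{and}\qquad \chi_t(v)=1\ \Longrightarrow\ \Delta_t(v)=s_t(v). \tag{4}$$

Define
$$r_t(v)=\sigma_t(v)-d_vF_t(v)-\tfrac12(d_v-1).$$
By (1), $|r_t(v)|\le|\sigma(v)|+d_v/2$. For $t\ge2$, equation (2) and the identity $F_t-F_{t-2}=\Delta_t-\Delta_{t-1}$ give
$$r_t(v)-r_{t-2}(v)=\sum_{w\sim v}\bigl(\Delta_{t-1}(w)-\Delta_t(v)\bigr). \tag{5}$$

Suppose $\chi_t(v)=1$. If $s_t(v)=1$, then $v$ fires in round $t$ by (4), so $r_t(v)\ge-(d_v-1)/2$. If $s_t(v)=-1$, then $v$ waits, so $r_t(v)\le(d_v-1)/2$. Hence, for either value of $\chi_t(v)$,
$$\bigl(s_{t+2}(v)-s_t(v)\bigr)r_t(v)\le(d_v-1)\chi_t(v). \tag{6}$$

Put $W_t(v)=s_{t+2}(v)r_t(v)$. Multiply (5) by $s_t(v)$, add (6), and then add $\chi_t(v)$ to both sides. This gives
$$\chi_t(v)+W_t(v)-W_{t-2}(v)\le\sum_{w\sim v}\Bigl(s_t(v)\Delta_{t-1}(w)+\chi_t(v)-|\Delta_t(v)|\Bigr). \tag{7}$$

For either sign $\varepsilon=\pm1$ we have
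$$\chi_t(v)-|\Delta_t(v)|\le\tfrac{\varepsilon}{2}\bigl(s_t(v)-s_{t+2}(v)\bigr)-\varepsilon\Delta_t(v). \tag{8}$$
Indeed, if $\chi_t(v)=1$, both sides vanish by (4). If $\chi_t(v)=0$, the inequality reads $-|\Delta_t(v)|\le-\varepsilon\Delta_t(v)$.

Apply (8) with $\varepsilon=s_{t+1}(w)$ to the summand for $w$ in (7). With
$$\gamma_t(v,w)=s_t(v)\bigl(\Delta_{t-1}(w)+\tfrac12 s_{t+1}(w)\bigr),$$
the result is
$$\chi_t(v)+W_t(v)-W_{t-2}(v)\le\sum_{w\sim v}\bigl(\gamma_t(v,w)-\gamma_{t+1}(w,v)\bigr). \tag{9}$$

Let $\Gamma_t=\mathbb E\sum_{w\sim o}\gamma_t(o,w)$, so that $|\Gamma_t|\le\frac32\bar d$. By (MTP), the right side of (9) at $v=o$ has expectation $\Gamma_t-\Gamma_{t+1}$. Summing over $2\le t\le K$ leaves two terms $\Gamma$ and four terms $W$. Therefore
$$\mathbb E\sum_{t=2}^K\chi_t(o)\le 3\bar d+4\bigl(\mathbb E|\sigma(o)|+\bar d/2\bigr).$$
Let $K\to\infty$. ∎

Under the hypotheses of Proposition 6 we conclude:

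> **(M)** Almost surely, for every $v$, each of the sequences $(x_{2j}(v))_j$ and $(x_{2j+1}(v))_j$ is eventually monotone.

These two sequences differ termwise by $1/2$ in absolute value, so they cannot tend to opposite infinities. Hence no vertex shows both $00$ and $11$ infinitely often. This extends the theorem of [10] to unimodular networks, with no computer check.

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* By Proposition 5 and (M), almost surely, for every $v$, the sequences $x_{2j}(v)$ and $x_{2j+1}(v)$ are bounded and eventually monotone. They take values in $\frac12\mathbb Z$, so they are eventually constant. Thus $\Delta_t(v)=0$ for all large $t$, which says that $v$ alternates between firing and waiting. The same holds at the finitely many neighbours of $v$. So (2) gives $\sigma_{t+2}(v)=\sigma_t(v)$ for all large $t$. ∎

**Sharpness.** The configurations $\sigma(v)=d_v-1$ and $\sigma(v)=d_v$ are fixed, so neither endpoint can be included.

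Also, unimodularity cannot be replaced by invariance and ergodicity under a vertex-transitive group. Fix an end of the 3-regular tree. Assign heights so that each vertex has its parent one level higher and its two children one level lower. Put $4,2,1$ chips on the vertices of height $0,1,2$ modulo 3, respectively. One round turns $(4,2,1)$ into $(1,4,2)$, so the period is 3. After a uniformly random shift modulo 3, this configuration is invariant and ergodic under the stabiliser of the end. Its density is $7/3\in(2,3)$.

The next lemma is a version of a standard estimate on firing counts that goes back to Tardos [14].

**Lemma 7.** *If $G$ is finite and $\sigma\ge0$, then $|u_t(v)-a(\sigma)t|\le NR$ for all $v$ and $t$.*

*Proof.* For $v\ne w$, let $g$ solve $Lg=\mathbf 1_v-\mathbf 1_w$ with $g(w)=0$. Then $g(v)$ is the effective resistance between $v$ and $w$. By the maximum principle, $0\le g\le R$. Hence
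$$u_t(v)-u_t(w)=\langle Lg,u_t\rangle=\langle g,\sigma-\sigma_t\rangle\le NR .$$
Since $\Phi$ is monotone and commutes with adding constants, $j\min u_t\le u_{jt}\le j\max u_t$ for all $j\ge1$. Dividing by $j$ and letting $j\to\infty$ gives $\min u_t\le a(\sigma)t\le\max u_t$. The two estimates prove the lemma. ∎

*Proof of Theorem 2.* The activity is $1/2$ by Theorem 1, so $|x_t(v)|\le NR$ by Lemma 7. Proposition 6, with a uniform root, shows that there are at most $10m+4N$ reversals in total.

Fix $v$ and a parity class of times $t\ge2$. List the nonzero values $\Delta_t(v)$ in this class, and split the list into maximal blocks of equal sign. A block of $j$ terms changes $x(v)$ by $\pm j$, so $j\le 2NR$. Every block except the last ends at a reversal.

So the number of pairs $(v,t)$ with $t\ge2$ and $\Delta_t(v)\neq0$ is at most
$$2NR\,(2n+10m+4N)\le 88m^2R,$$
using $n\le2m$ and $N<2m$. Hence $\Delta_t\equiv0$ for some $2\le t\le 88m^2R+2$. By (2), $\sigma_{t+1}=\sigma_{t-1}$, and the game repeats from round $t-1$ on. ∎

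## 6. Every stair on a finite graph

From now on $G$ is finite. For $f:V\to\mathbb R$ and $0<a<1$, define signed configurations
$$A_{f,a}(v)=\sum_{w\sim v}\lceil f(v)-f(w)+a\rceil,\qquad B_{f,a}(v)=d_v-1+\sum_{w\sim v}\lfloor f(v)-f(w)+a\rfloor .$$
The next two lemmas show that the configurations of activity $a$ form a union of boxes $A_{f,a}\le\sigma\le B_{f,a}$.

**Lemma 8.** *Let $\sigma$ be signed.*

*(i) If $\sigma\ge A_{f,a}$, then $a(\sigma)\ge a$.*

*(ii) If $A_{f,a}\le\sigma\le B_{f,a}$ and $a=p/q$ is in lowest terms, then $a(\sigma)=a$. Moreover, $\sigma-L\lfloor f\rfloor$ is a nonnegative configuration with the same number of chips, activity $a$ and period exactly $q$.*

*Proof.* Put $y_t(v)=\lfloor f(v)+at\rfloor$ and $\tau_t=\sigma-Ly_t$. The increments $y_{t+1}(v)-y_t(v)$ lie in $\{0,1\}$, and
$$\tau_t(v)-d_v\bigl(y_{t+1}(v)-y_t(v)\bigr)=\sigma(v)-\sum_{w\sim v}\bigl(y_{t+1}(v)-y_t(w)\bigr). \tag{10}$$
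The integer $y_{t+1}(v)-y_t(w)$ differs from $f(v)-f(w)+a$ by less than 1. So it lies between the floor and the ceiling of that number. Fix an integer $C\ge\max|y_0|$.

(i) The right side of (10) is nonnegative. So $\tau_t(v)\ge d_v$ whenever the increment at $v$ is 1, which gives $y_{t+1}\le\Phi(y_t)$. By monotonicity, $u_t\ge y_t-C$ for all $t$.

(ii) Now the right side of (10) lies in $[0,d_v-1]$. So $\tau_t\ge0$, and $\tau_t(v)\ge d_v$ exactly when the increment at $v$ is 1. Thus $y_{t+1}=\Phi(y_t)$. Monotonicity gives $|u_t-y_t|\le C$, so $a(\sigma)=a$.

It also follows that $(\tau_t)$ is a game of activity $p/q$, so its period is a multiple of $q$. Finally, $y_{t+q}=y_t+p$ gives $\tau_{t+q}=\tau_t$. ∎

**Lemma 9.** *If a signed configuration $\sigma$ has activity $a=p/q\in(0,1)$, then $A_{f,a}\le\sigma\le B_{f,a}$ for some $f:V\to\frac1q\mathbb Z$.*

*Proof.* We drop the subscript $a$. The sequence $h_t(v)=u_t(v)-at\in\frac1q\mathbb Z$ is periodic from some time $t_0$ on. Let $\alpha(v)$ and $\beta(v)$ be its maximum and minimum over $t\ge t_0$. Note that
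$$h_{t+1}(v)-h_t(v)=F_t(v)-a,\qquad u_{t+1}(v)-u_t(w)=h_{t+1}(v)-h_t(w)+a .$$

Choose $t\ge t_0$ with $h_{t+1}(v)=\alpha(v)$. Then $F_t(v)\ge a>0$, so $v$ fires. Hence
$$\sigma(v)\ge d_v+Lu_t(v)=\sum_{w\sim v}\bigl(u_{t+1}(v)-u_t(w)\bigr)\ge A_\alpha(v).$$
Next choose $t\ge t_0$ with $h_{t+1}(v)=\beta(v)$. Then $F_t(v)\le a<1$, so $v$ waits. Hence
$$\sigma(v)\le d_v-1+\sum_{w\sim v}\bigl(u_{t+1}(v)-u_t(w)\bigr)\le B_\beta(v).$$

It remains to get both bounds from one function. Consider all $f:V\to\frac1q\mathbb Z$ with $f\le\beta$ and $A_f\le\sigma$. This set contains $\alpha-C$ for a large integer $C$. Choose a member $f$ maximising $\sum_vf(v)$, and fix a vertex $v$.

If $f(v)=\beta(v)$, then $B_f(v)\ge B_\beta(v)\ge\sigma(v)$.

Otherwise $f'=f+\frac1q\mathbf 1_v$ satisfies $f'\le\beta$, and $A_{f'}(w)\le A_f(w)\le\sigma(w)$ for all $w\ne v$. Maximality forces $A_{f'}(v)>\sigma(v)$. For $z\in\frac1q\mathbb Z$ we have $\lceil z+\frac1q\rceil=\lfloor z\rfloor+1$, so $A_{f'}(v)=B_f(v)+1$. Again $\sigma(v)\le B_f(v)$. ∎

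We now count the chips at the two corners of a box. For $0<a\le1/2$ and real $z$,
$$\lceil a+z\rceil+\lceil a-z\rceil=2-\mathbf 1[\|z\|\ge a], \tag{11}$$
$$\lfloor a+z\rfloor+\lfloor a-z\rfloor=\begin{cases}-\mathbf 1[\|z\|>a],&a<1/2,\\ \mathbf 1[\|z\|=1/2],&a=1/2.\end{cases} \tag{12}$$
Both sides of each identity are even and 1-periodic in $z$, and the identities are immediate for $0\le z\le1/2$.

*Proof of Theorem 3.* Let $a=p/q$ and $f=\phi/q$, where $\phi:V\to\mathbb Z$. Then
$$B_{f,a}(v)-A_{f,a}(v)=\#\{w\sim v:\ \phi(w)\equiv\phi(v)+p \pmod q\}-1 .$$
So the box is nonempty exactly when $\phi$ reduces to a $(p,q)$-labelling. A nonempty box contains signed configurations with every integer total between those of its two corners.

By Lemmas 8 and 9, the pair $(N,a)$ therefore occurs if and only if some $(p,q)$-labelling satisfies
$$\sum_vA_{f,a}(v)\le N\le\sum_vB_{f,a}(v).$$
In that case Lemma 8(ii) realises it by a nonnegative game of period $q$.

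For $a<1/2$, summing (11) and (12) over the edges shows that the two totals are $2m-m_p(\phi)$ and $2m-n-m_{p+1}(\phi)$. This proves part 1.

For $a=1/2$, a labelling is a cut in which every vertex has a neighbour on the other side. The totals are $2m-c$ and $2m-n+c$, where $c$ is the size of the cut. These intervals grow with $c$. A maximum cut is a labelling, since a vertex with no neighbour across could be moved to enlarge the cut. This proves part 2.

For part 3, complementation turns a configuration with parameters $(N,a)$, where $0<a<1$, into a signed one with parameters $(4m-n-N,1-a)$. Lemmas 9 and 8(ii) replace it by a nonnegative configuration with the same parameters. ∎

*Proof of Corollary 4.*

**(a)** By the preceding proof, $p/q$ is an activity exactly when a $(p,q)$-labelling exists.

Given a labelling, choose for each $v$ a neighbour labelled $\phi(v)+p$. Following these choices leads to a closed orbit of $k$ distinct vertices with $kp\equiv0\pmod q$. Thus $q\mid k$. Since $k\ge q\ge3$, the orbit is a cycle of $G$.

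Conversely, label a cycle of length divisible by $q$ with $0,p,2p,\dots$. Then repeatedly take an unlabelled vertex with a labelled neighbour $w$ and give it the label $\phi(w)-p$. This produces a $(p,q)$-labelling.

**(b)** Suppose $a(\sigma)=a'\ge a$. If $a'>1/2$, then $N\ge2m$, by Theorem 3 if $a'<1$ and trivially if $a'=1$. If $a'\le1/2$, Lemma 9 and (11) give $N\ge2m-c_{a'}(G)\ge2m-c_a(G)$.

Conversely, take $f:V\to[0,1)$ attaining $c_a(G)$. Then $A_{f,a}$ is nonnegative and has $2m-c_a(G)$ chips, by (11). Every configuration above it has activity at least $a$, by Lemma 8(i).

**(c)** Clearly $T=1$ if and only if the activity is 0 or 1, so $T=2$ implies activity $1/2$. Conversely, if the activity is $1/2$, then $x_t(v)$ is bounded, and (M) and (2) give $T=2$. The first claim now follows from Theorem 3(2).

For the second claim, by Theorem 3(3) it suffices to show that an activity in $(0,1/2)$ occurs with $N$ chips exactly when $m\le N\le2m-n$. Necessity follows from Theorem 3(1).

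Suppose $m\le N\le 2m-n$. Then $m\ge n$, so $G$ has a cycle. We first find $a=p/q<1/2$ and a $(p,q)$-labelling with $m_{p+1}(\phi)=0$.

- If some cycle length has an odd divisor $q\ge3$, take $p=(q-1)/2$ and the labelling from (a). No cyclic distance modulo $q$ exceeds $p$.
- Otherwise every cycle length is a power of 2 and at least 4, so $G$ is bipartite. Take $p/q=1/4$ and the labelling from (a). Its parity alternates along the edges of a connected spanning subgraph, so its parity classes are the two sides of $G$. Hence every edge has length 1.

Lift $\phi$ to the integers and put $f=\phi/q$. Then $B_{f,a}$ has $2m-n$ chips and activity $a$.

Choose $g:V\to\mathbb R$ with $|g-f|<a/4$ and with values distinct modulo 1. Choose $0<\varepsilon\le a/2$ such that $\|g(v)-g(w)\|\ge\varepsilon$ on every edge. Then
$$A_{g,\varepsilon}\le A_{f,a}\le B_{f,a},$$
and $A_{g,\varepsilon}$ has $m$ chips by (11).

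Pick a signed configuration with $N$ chips between $A_{g,\varepsilon}$ and $B_{f,a}$. By Lemma 8(i) and monotonicity of the activity, its activity lies in $[\varepsilon,a]\subset(0,1/2)$. Lemmas 9 and 8(ii) give a nonnegative configuration with the same number of chips and the same activity. ∎

**Example.** On $K_4$, the theorem of [15] says that $N=9,10,11$ forces period 2. Theorem 3 gives the full list of possibilities:

| activity | $0$ | $1/4$ | $1/3$ | $1/2$ | $2/3$ | $3/4$ | $1$ |
|---|---|---|---|---|---|---|---|
| possible $N$ | 0–8 | 6 | 7–8 | 8–12 | 12–13 | 14 | $\ge12$ |

**Remark.** The activity of a given game can be computed in polynomial time, even though its period can be superpolynomial. If $N>3m-n$, the activity is 1. Otherwise, run the game for $t=2n^3N+1$ rounds. By Lemma 7, $u_t(v)/t$ is at distance less than $1/(2n^2)$ from the activity. At most one fraction with denominator at most $n$ is that close, so Corollary 4(a) identifies the activity.
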